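\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\blob}{\rule[.2ex]{.8ex}{.8ex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Matp}{\mathrm{Mat}^+_2(\R)}
\newcommand{\uA}{\underline{A}}
\newcommand{\uB}{\underline{B}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

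\title[The dichotomy for singular random cocycles]
{A short proof of the dichotomy for singular random 2D linear cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a cocycle over a Bernoulli or Markov shift, given by finitely many
$2\times2$ matrices of nonnegative determinant, some singular and some
invertible. Duarte, Dur\~aes, Graxinha and Klein showed that it is either
projectively uniformly hyperbolic or a limit of cocycles whose first Lyapunov
exponent is $-\infty$. We give a short, self-contained proof, based on the
intermediate value theorem and plane geometry.
\end{abstract}

\maketitle

\section{Introduction and statements}\label{intro}

A linear cocycle multiplies matrices along the orbits of an ergodic dynamical
system, and its first Lyapunov exponent is the almost sure growth rate of these
products. This exponent can be very sensitive to perturbations. By the theorem
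of Bochi and Ma\~n\'e~\cite{Bochi}, a continuous $\SL_2(\R)$-valued cocycle over
an aperiodic homeomorphism is a $C^0$ limit of cocycles with zero exponent,
unless it is uniformly hyperbolic over the support of the measure. Duarte,
Dur\~aes, Graxinha and Klein~\cite{DDGK} found that a similar alternative
governs a finite dimensional space of random cocycles, once singular matrices
are allowed. We begin by recalling their setting.

Fix an alphabet $\Ascr=\{1,\ldots,k\}$ and a primitive left stochastic matrix
$P=(p_{ij})$. A word $(w_1,\ldots,w_n)$ is \emph{admissible} if
$p_{w_{j+1}w_j}>0$ for $1\le j<n$. Let $X\subseteq\Ascr^\Z$ be the compact space
of admissible sequences, $\sigma$ the shift on $X$ and $\mu$ the stationary
Markov measure. This measure is ergodic and charges every nonempty cylinder of
$X$. Bernoulli shifts correspond to matrices $P$ with equal columns.

A tuple $\uA=(A_1,\ldots,A_k)\in\Mat_2(\R)^k$ defines a \emph{random cocycle},
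whose iterates and first Lyapunov exponent are
$$
A^n(\om):=A_{\om_n}\cdots A_{\om_1},\qquad
L_1(\uA):=\lim_{n\to\infty}\frac1n\log\norm{A^n(\om)}\quad(\mu\text{-a.e.}).
$$
A \emph{null word} is an admissible word with $A_{w_n}\cdots A_{w_1}=0$. If
there is one, it occurs in the future of almost every $\om$, and so
$L_1(\uA)=-\infty$.

\begin{definition}[{\cite[Definition 3.1]{DDGK}}]\label{def:puh}
The cocycle $\uA$ is \emph{projectively uniformly hyperbolic} (PUH) if there are
continuous line fields $E_0,E_1$ on $X$ and an integer $n\ge1$ such that, for
all $\om\in X$,
\begin{gather*}
\R^2=E_0(\om)\oplus E_1(\om),\qquad
A_{\om_1}E_i(\om)\subseteq E_i(\sigma\om)\quad(i=0,1),\\
\norm{A^n(\om)|_{E_0(\om)}}<\norm{A^n(\om)|_{E_1(\om)}} .
\end{gather*}
\end{definition}

Write $\Matp$ for the set of matrices with nonnegative determinant, $R_s$ for
the rotation by the angle $s$, and $R_s\uA:=(R_sA_1,\ldots,R_sA_k)$.

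\begin{theorem}\label{main}
If $\uA\in\Matp^k$ has a singular component, then exactly one of the following
holds.
\begin{enumerate}
\item[(a)] $\uA$ is projectively uniformly hyperbolic.
\item[(b)] There is a sequence $s_n\to0$ such that each cocycle
$R_{s_n}\uA\in\Matp^k$ has a null word, and hence $L_1(R_{s_n}\uA)=-\infty$.
\end{enumerate}
In case {\rm(a)}, $L_1$ is bounded from below on a neighborhood of $\uA$.
\end{theorem}

This contains the main result of~\cite{DDGK}, their Theorem~1.1. The proof given
there extends the multi-cone theory of Avila, Bochi and Yoccoz~\cite{ABY} to
singular matrices, and characterizes PUH through the orbits of ranges and
kernels. It then separates three cases, according to whether the invertible
components are PUH and whether $\uA$ is diagonalizable. The last case requires
elliptic products with irrational rotation number, which are obtained from a
complexification lemma in~\cite{Yoccoz} and a study of the derivatives of traces.

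None of these tools is needed below, and there are no cases. The idea is to
allow, for a while, a different small rotation at each \emph{position} of a
word. The proof then has two steps.

\smallskip
\blob\; If such rotations annihilate a product, then so does one common rotation
(Proposition~\ref{common}). This is the intermediate value theorem.

\smallskip
\blob\; If they never do, the cocycle is PUH (Theorem~\ref{criterion}). On a
dense set of sequences the splitting consists of a kernel and a range, and
domination is read off from one explicit sequence of vectors.

\smallskip
The ingredients have well known antecedents. Creating null words by rotating the
cocycle is the strategy of~\cite{DDGK}, and the same family of rotations is used
in~\cite{Yoccoz} to create elliptic products, a result due to Avila. Squeezing a
pseudo-orbit between two rotated orbits is the classical closing argument for
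circle maps. The form of a shortest null word is standard in the study of matrix
mortality~\cite{BB}. The second step follows a scheme of Ma\~n\'e~\cite{Mane},
in which a robust property gives a bound on angles, then domination on a dense
set, then domination on its closure; see also~\cite{Bochi,BV}. Comparing
invariant lines with singular directions is a device used in~\cite{Yoccoz,BG}.
Finally, Theorem~\ref{main} is analogous to Johnson's theorem~\cite{Johnson},
which has versions for monotone $\SL_2(\R)$ families~\cite{GK} and for singular
Jacobi operators~\cite{Marx,AZ}. No result from these works is assumed in our
proofs.

Sections~\ref{null} and~\ref{puh} carry out the two steps.
Section~\ref{dichotomy} deduces Theorem~\ref{main} and, as a complement, the
version for parametrized families in~\cite{DDGK}. Section~\ref{examples}
contains two examples.

\section{Null words}\label{null}

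\begin{definition}
Let $\ep>0$. An admissible word $(w_1,\ldots,w_n)$ is \emph{$\ep$-null} for
$\uA$ if there are $t_1,\ldots,t_n\in[-\ep,\ep]$ such that
\begin{equation}\label{epsnull}
(R_{t_n}A_{w_n})\cdots(R_{t_1}A_{w_1})=0 .
\end{equation}
\end{definition}

\begin{proposition}\label{common}
If $\uA\in\Matp^k$ has an $\ep$-null word, then $R_s\uA$ has a null word for
some $s\in[-\ep,\ep]$.
\end{proposition}

\begin{proof}
We may assume that no component of $\uA$ is zero. Take an $\ep$-null word of
minimal length $n\ge2$. The two outer factors in~\eqref{epsnull} have rank one,
since an invertible outer factor could be dropped. The inner factors are
invertible, since $BMC=0$ with $M$ of rank one forces $BM=0$ or $MC=0$.

Identify the projective line with $\R/\pi\Z$. Let $r,\kappa\in\R$ represent the
lines $\Range A_{w_1}$ and $\Ker A_{w_n}$. For $1<j<n$ we have $\det A_{w_j}>0$,
so the projective action of $A_{w_j}$ lifts to an increasing diffeomorphism
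$f_j\colon\R\to\R$. Given any angles $t_1,\ldots,t_n$, put
\begin{equation}\label{theta}
\theta_1:=r+t_1,\qquad \theta_j:=f_j(\theta_{j-1})+t_j\quad(1<j<n),
\end{equation}
and $\Theta(t_1,\ldots,t_{n-1}):=\theta_{n-1}$. The number $\theta_j$ represents
the range of $(R_{t_j}A_{w_j})\cdots(R_{t_1}A_{w_1})$. Therefore~\eqref{epsnull}
holds if and only if $\Theta(t_1,\ldots,t_{n-1})\in\kappa+\pi\Z$.

Now fix $t_j\in[-\ep,\ep]$ satisfying~\eqref{epsnull}. The function $\Theta$ is
continuous and increasing in each variable, so
$$
\Theta(-\ep,\ldots,-\ep)\le\Theta(t_1,\ldots,t_{n-1})\le\Theta(\ep,\ldots,\ep).
$$
Hence $\Theta(s,\ldots,s)=\Theta(t_1,\ldots,t_{n-1})$ for some $s\in[-\ep,\ep]$,
and the word is null for $R_s\uA$.
\end{proof}

\section{Projective uniform hyperbolicity}\label{puh}

The signs of the determinants play no role in this section. We denote by
$\angle\in[0,\pi/2]$ the angle between two lines, where a nonzero vector stands
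for the line it spans. Thus $\dist(u,E)=\norm{u}\sin\angle(u,E)$.

\begin{theorem}\label{criterion}
Let $0<\ep<\pi/2$. If $\uA\in\Mat_2(\R)^k$ has a singular component and no
$\ep$-null word, then it is PUH. Moreover, for all $\om\in X$ and $n\ge1$,
\begin{equation}\label{bounds}
\angle(E_0(\om),E_1(\om))\ge\ep,\qquad
\norm{A^n(\om)|_{E_0(\om)}}\le\rho_n\norm{A^n(\om)|_{E_1(\om)}},
\end{equation}
where $\rho_n:=\delta^{-2}(1+\delta)^{1-n}$ and $\delta:=\sin^2\ep$.
\end{theorem}

Assume these hypotheses for the rest of the section. Let $X_0$ be the set of
$\om\in X$ such that $A_{\om_j}$ is singular for infinitely many positive and
infinitely many negative $j$. Then $\sigma X_0=X_0$. Since any two letters can
be joined by an admissible word, $X_0$ is dense in $X$.

Let $\om\in X_0$. There are no null words, so for large $m$ the matrices
$A^m(\om)$ and $A^m(\sigma^{-m}\om)=A_{\om_0}\cdots A_{\om_{1-m}}$ have rank
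one. The kernels of the former increase with $m$ and the ranges of the latter
decrease. Hence the lines
$$
E_0(\om):=\Ker A^m(\om),\qquad E_1(\om):=\Range A^m(\sigma^{-m}\om)
$$
do not depend on $m$, for $m$ large. It follows from these formulas that
$A_{\om_1}E_i(\om)\subseteq E_i(\sigma\om)$ for $i=0,1$.

The first lemma says that a pseudo-orbit starting on $E_1$ stays away
from~$E_0$.

\begin{lemma}\label{avoid}
Let $\om\in X_0$ and $n\ge0$. Suppose that $u_0$ spans $E_1(\om)$ and that the
vectors $u_j,v_j$ satisfy
$$
\norm{v_j-u_j}\le\norm{u_j}\sin\ep,\qquad u_{j+1}=A_{\om_{j+1}}v_j
\qquad(0\le j<n).
$$
Then $u_n\ne0$ and $\angle(u_n,E_0(\sigma^n\om))>\ep$.
\end{lemma}

\begin{proof}
The inequality implies that $v_j$ is a positive multiple of $R_{t_j}u_j$ for
some $|t_j|\le\ep$. If the conclusion fails, then $R_{t_n}u_n\in
E_0(\sigma^n\om)$ for some $|t_n|\le\ep$. By the definitions of $E_0$ and $E_1$,
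for large $m$,
$$
A^m(\sigma^n\om)\,(R_{t_n}A_{\om_n})\cdots(R_{t_1}A_{\om_1})\,
R_{t_0}\,A^m(\sigma^{-m}\om)=0 .
$$
So the word $(\om_{1-m},\ldots,\om_{n+m})$ is $\ep$-null, a contradiction.
\end{proof}

We apply this to the pseudo-orbit that acquires a small $E_0$-component at time
zero, and enlarges it by the factor $1+\delta$ at every later step.

\begin{lemma}\label{dom}
The inequalities~\eqref{bounds} hold for all $\om\in X_0$ and $n\ge1$.
\end{lemma}

\begin{proof}
The bound on the angle is Lemma~\ref{avoid} with $n=0$. It implies that, at any
point of $X_0$, for $a\in E_1$ and $b\in E_0$,
\begin{equation}\label{component}
\norm{b}\sin\ep\le\dist(b,E_1)\le\norm{a+b}.
\end{equation}
Take unit vectors $e_i\in E_i(\om)$, and set $a_j:=A^j(\om)e_1$ and
$b_j:=A^j(\om)e_0$. With $c_0:=0$ and $c_j:=\delta(1+\delta)^{j-1}$ for $j\ge1$,
define
$$
u_j:=a_j+c_jb_j,\qquad v_j:=a_j+c_{j+1}b_j .
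$$
Then $u_0=e_1$, $u_{j+1}=A_{\om_{j+1}}v_j$ and
$\norm{v_0-u_0}=\delta\le\sin\ep$. For $j\ge1$, inequality~\eqref{component}
gives
$$
\norm{v_j-u_j}=\delta\norm{c_jb_j}\le\norm{u_j}\sin\ep .
$$
Thus Lemma~\ref{avoid} applies, and for $n\ge1$
$$
\norm{a_n}\ge\dist(u_n,E_0(\sigma^n\om))\ge\norm{u_n}\sin\ep
\ge\delta\norm{c_nb_n}=\rho_n^{-1}\norm{b_n}.
$$
This is the second inequality in~\eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
It remains to pass from $X_0$ to $X$. Fix an admissible word of length $n$, let
$B\ne0$ be its product, and choose a unit vector $z$ with $\norm{Bz}=\norm{B}$.
Let $\om\in X_0$ be any sequence for which $(\om_1,\ldots,\om_n)$ is this word,
and let $e_0\in E_0(\om)$ be a unit vector.

Since $Bz$ is orthogonal to $B(z^\perp)$, Lemma~\ref{dom} gives
$$
|\langle e_0,z\rangle|\,\norm{B}\le\norm{Be_0}\le\rho_n\norm{B}.
$$
Next write $z=a+b$ with $a\in E_1(\om)$ and $b\in E_0(\om)$.
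By~\eqref{component},
$$
\dist(Bz,E_1(\sigma^n\om))\le\norm{Bb}\le\rho_n\norm{B}/\sin\ep .
$$
In terms of angles,
$$
\sin\angle(E_0(\om),z^\perp)\le\rho_n,\qquad
\sin\angle(E_1(\sigma^n\om),Bz)\le\rho_n/\sin\ep .
$$
The lines $z^\perp$ and $\R Bz$ depend only on the word. So, up to an error that
tends to zero uniformly as $n\to\infty$, the line $E_0(\om)$ is determined by
$(\om_1,\ldots,\om_n)$ and the line $E_1(\om)$ by $(\om_{1-n},\ldots,\om_0)$.
Both fields are therefore uniformly continuous on $X_0$, and they extend
continuously to $X$.

The inclusions $A_{\om_1}E_i(\om)\subseteq E_i(\sigma\om)$ and the
inequalities~\eqref{bounds} are closed conditions, so they hold on $X$. In
particular $\R^2=E_0(\om)\oplus E_1(\om)$. If $A^n(\om)$ vanished on $E_1(\om)$,
then by~\eqref{bounds} it would also vanish on $E_0(\om)$, giving a null word.
Hence Definition~\ref{def:puh} is satisfied with any $n$ such that $\rho_n<1$.
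\end{proof}

\section{Continuity dichotomy}\label{dichotomy}

\begin{proof}[Proof of Theorem~\ref{main}]
If (b) fails, there is $\ep\in(0,\pi/2)$ such that no cocycle $R_s\uA$ with
$|s|\le\ep$ has a null word. By Proposition~\ref{common}, $\uA$ has no
$\ep$-null word. By Theorem~\ref{criterion}, (a) holds.

The last assertion, which shows that (a) excludes (b), is the usual cone
argument. Let $E_0,E_1,n$ be as in Definition~\ref{def:puh}, and let
$$
C(\om):=\{a+b\colon a\in E_1(\om),\ b\in E_0(\om),\ \norm{b}\le\norm{a}\}.
$$
The matrix $A^n(\om)$ sends each unit vector of $C(\om)$ to a vector of
$C(\sigma^n\om)$ for which the defining inequality is strict, and which is
therefore nonzero. By compactness there is $c>0$ such that, for all $\uB$ near
$\uA$, all $\om\in X$ and all $v\in C(\om)$, we have
$B^n(\om)v\in C(\sigma^n\om)$ and $\norm{B^n(\om)v}\ge c\norm{v}$. Iterating,
$L_1(\uB)\ge\frac1n\log c$.
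\end{proof}

In particular, if $\uA$ is not PUH and $L_1(\uA)>-\infty$, then $L_1$ is
discontinuous at $\uA$. In~\cite[Corollary 1.1]{DDGK} this is combined with
Ruelle's theorem~\cite{Ruelle} to obtain the alternative between analyticity and
discontinuity.

\medskip

The proof of the main theorem is complete. We add that the same method handles
the more general perturbations of~\cite[Theorem 4.1]{DDGK}. Consider a smooth
family $\uA(s)\in\Matp^k$, defined for $s$ near $0$, each component of which has
constant rank $1$ or $2$. The family is \emph{positively winding} if there is
$\gamma>0$ such that:

\smallskip
\blob\; for each invertible component and each $v\ne0$, the angle of $A_i(s)v$
has derivative at least $\gamma$;

\smallskip
\blob\; for each singular component, the angle of $\Range A_i(s)$ is
nondecreasing and the angle of $\Ker A_i(s)$ is nonincreasing.

\begin{proposition}\label{winding}
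Let $\uA(s)$ be a positively winding family with a singular component. If
$\uA(0)$ is not PUH, then $\uA(s_n)$ has a null word for some sequence
$s_n\to0$.
\end{proposition}

\begin{proof}
We may assume that $\uA(0)$ has no null word. Let $\ep>0$ be small. By
Theorem~\ref{criterion}, $\uA(0)$ has an $\ep$-null word. Take a shortest one.
Its length $n$ is at least $3$, since the finitely many shorter words are not
null and $\ep$ is small. Fix angles $t_j\in[-\ep,\ep]$
satisfying~\eqref{epsnull}, use the notation~\eqref{theta}, and choose
$\kappa=\theta_{n-1}$.

Continue $r$, $\kappa$, $f_j$ to lifts $r(s)$, $\kappa(s)$, $f_{j,s}$ for
$\uA(s)$, and put $x_1(s):=r(s)$ and $x_j(s):=f_{j,s}(x_{j-1}(s))$. Let $K$ be a
Lipschitz constant for the projective actions of all invertible components of
$\uA(0)$, and let $\tau:=(K+1)\ep/\gamma$. We have
$x_1(\tau)\ge r\ge\theta_1-\ep$. Whenever $x_{j-1}(\tau)\ge\theta_{j-1}-\ep$,
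$$
x_j(\tau)\ge f_j(\theta_{j-1}-\ep)+(K+1)\ep\ge f_j(\theta_{j-1})+\ep\ge\theta_j .
$$
Since $n\ge3$, induction gives $x_{n-1}(\tau)\ge\kappa\ge\kappa(\tau)$.
Symmetrically, $x_{n-1}(-\tau)\le\kappa(-\tau)$. So $x_{n-1}(s)=\kappa(s)$ for
some $|s|\le\tau$, and the word is null for $\uA(s)$. Now let $\ep\to0$.
\end{proof}

The rich families of~\cite[Theorem 4.1]{DDGK} contain, by definition, a
positively winding curve through every parameter. Since any null word can be
prolonged to a periodic one, that theorem follows from
Proposition~\ref{winding}.

\section{Examples}\label{examples}

Both examples are over a Bernoulli shift in two symbols.

\begin{example}
Let $A_1=\diag(2,\frac12)$ and $A_2=\diag(0,1)$. This
is~\cite[Example 5.1]{DDGK}, and it belongs to the diagonalizable case, which is
treated separately there. We have
$$
A_2R_tA_1^nR_tA_2=(2^{-n}\cos^2t-2^n\sin^2t)\,A_2 ,
$$
which vanishes when $\tan t=2^{-n}$. By Proposition~\ref{common}, $R_s\uA$ has a
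null word for some $|s|\le2^{-n}$, so $\uA$ is not PUH.

Nevertheless, the first singular value of every product $A^n(\om)$ is at least
$4^n$ times the second. Thus a uniform gap between singular values does not
imply PUH when singular matrices are present (see also~\cite{Morris}), and the
implication $(2)\Rightarrow(1)$ of~\cite[Theorem 3.1]{DDGK} needs a further
hypothesis. This is one reason for constructing the splitting directly in
Section~\ref{puh}.
\end{example}

\begin{example}
The sign condition in Proposition~\ref{common} cannot be removed. Let
$A_1=\diag(1,-1)$ and $A_2=\diag(1,0)$. Since $A_1$ is an isometry, $\uA$ is not
PUH. By Theorem~\ref{criterion} it has $\ep$-null words for every $\ep>0$. On
the other hand $R_sA_1R_s=A_1$, so
$$
A_2(R_sA_1)^mR_sA_2=
\begin{cases}(\cos s)\,A_2 & \text{if $m$ is even},\\
A_2 & \text{if $m$ is odd}.\end{cases}
$$
A shortest null word of $R_s\uA$ would have the form $(2,1,\ldots,1,2)$, so
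there is none for $|s|<\pi/2$. The extension of the dichotomy to negative
determinants, which is left open in~\cite{DDGK} and is not addressed here,
would therefore require perturbations other than a common rotation.
\end{example}

\end{document}
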